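\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=0.9in,right=0.9in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\title[Head-pressure level sets and vorticity decay]{Head-pressure level sets and improved vorticity decay for the 3D axisymmetric stationary Navier--Stokes equations}
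\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study axisymmetric $D$-solutions, with swirl, of the stationary Navier--Stokes equations in $\R^3$. Up to logarithms, the known decay rates in the distance $r$ to the axis are $r^{-5/4}$ for $\omega_\theta,\nabla u_r,\nabla u_z$ and $r^{-9/8}$ for $\omega_r,\omega_z$ (Carrillo--Pan--Zhang 2020, Wang--Yang 2026).\\
(i). With no additional hypothesis, we raise both powers:
\[
|\omega_\theta|+|\nabla u_r|+|\nabla u_z|\lesssim r^{-7/5}(\log r)^{3},\qquad
|\omega_r|+|\omega_z|\lesssim r^{-13/10}(\log r)^{3},\qquad r\gg1.
\]
(ii). We show that the head pressure $Q$ controls the azimuthal vorticity and the swirl. Up to logarithms, $r|\omega_\theta|\lesssim|Q|^{1/3}$, and $(ru_\theta)^2$ has oscillation $O(s^{-2/3})$ on each component of $\{|Q|>s\}$.
\end{abstract}

\maketitle

\section{Introduction}

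\subsection{Background and previous results}

This paper concerns smooth solutions of the stationary Navier--Stokes system
\begin{equation}\label{eq:NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \diver u=0\quad\text{in }\R^3,\qquad \lim_{|x|\to\infty}u(x)=0 .
\end{equation}
Those with $\nabla u\in L^2(\R^3)$ are known as $D$-solutions, and they belong to $L^6(\R^3)$. It is not known whether zero is the only one. The answer is affirmative if $u\in L^{9/2}$ (Galdi \cite{G2011}; see also Chae--Wolf \cite{CW2016}), or if the vorticity $\omega=\curl u$ is $o(|x|^{-5/3})$ (Kozono--Terasawa--Wakasugi \cite{KTW2017}). Lee \cite{L2026} recently weakened the second condition to $o(|x|^{-8/5})$.

For axisymmetric flows without swirl, the question was settled by Koch--Nadirashvili--Seregin--\v Sver\'ak \cite{KNSS2009} and by Korobkov--Pileckas--Russo \cite{KPR2015a}. In the presence of swirl, Wang \cite{W2019} and Zhao \cite{Z2019} proved that $u=0$ if $\omega=O(r^{-\beta})$ for some $\beta>5/3$, where $r$ is the distance to the axis. Wang--Yang \cite{WY2026} reached $\beta=5/3$ with a logarithmic factor and without symmetry.

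These criteria lead one to ask how fast an arbitrary axisymmetric $D$-solution must decay. The first estimates are due to Choe--Jin \cite{CJ2009} and Weng \cite{W2018}, who built on the planar theory of Gilbarg--Weinberger \cite{GW1978}. Carrillo--Pan--Zhang \cite{CPZ2020} obtained the powers $5/4$ and $9/8$ for the azimuthal and meridional parts of the vorticity. Wang--Yang \cite[Theorem 1.1]{WY2026} then reduced two of the logarithmic factors. Their result reads
\begin{equation}\label{eq:WY}
\begin{gathered}
|\omega_\theta|+|\nabla\omega_\theta|\lesssim r^{-5/4}(\log r)^{3/4},\qquad
|\nabla u_r|+|\nabla u_z|\lesssim r^{-5/4}(\log r)^{5/4},\\
|\omega_r|+|\omega_z|\lesssim r^{-9/8}(\log r)^{9/8}.
\end{gathered}
\end{equation}
Our purpose is to improve the power of $r$ in each of these estimates.

\subsection{Main results and ideas}

Write $x=(x',z)$ and $r=|x'|$, and let the subscripts $r,\theta,z$ denote cylindrical components. The hypothesis of our main theorem is the one used in \cite{CPZ2020,WY2026}.

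\begin{Thm}\label{thm:main}
Suppose that $u$ is a smooth axisymmetric solution of \eqref{eq:NS} with
\begin{equation}\label{eq:annular}
M:=\sup_{R\geq1}\int_{R\leq r\leq2R}\bigl(|\nabla u|^2+|u|^6\bigr)\,dx<\infty .
\end{equation}
Then there is $C=C(u)$ such that, for all $r\geq1$ and $z\in\R$,
\begin{align}
|\omega_\theta|&\leq Cr^{-7/5}[\log(\ee+r)]^{9/5},\label{eq:main1}\\
|\nabla u_r|+|\nabla u_z|&\leq Cr^{-7/5}[\log(\ee+r)]^{14/5},\label{eq:main2}\\
|\omega_r|+|\omega_z|+|\nabla u|&\leq Cr^{-13/10}[\log(\ee+r)]^{13/5},\label{eq:main3}\\
|\nabla\omega_\theta|&\leq Cr^{-21/10}[\log(\ee+r)]^{16/5}.\label{eq:main4}
\end{align}
\end{Thm}

\begin{Rem}
Disregarding logarithms, the decay exponents compare as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
&\omega_\theta&\nabla u_r,\ \nabla u_z&\omega_r,\ \omega_z\\ \hline
\text{Weng \cite{W2018}}&(19/16)^-&(9/8)^-&(67/64)^-\\
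\text{Carrillo--Pan--Zhang \cite{CPZ2020}, Wang--Yang \cite{WY2026}}&5/4&5/4&9/8\\
\text{Theorem \ref{thm:main}}&7/5&7/5&13/10
\end{array}
\]
In particular, the whole of $\nabla u$ decays faster than any of the rates in \eqref{eq:WY}.
\end{Rem}

\begin{Cor}
Every axisymmetric $D$-solution satisfies \eqref{eq:main1}--\eqref{eq:main4}.
\end{Cor}

The proof is organized around the level sets of the head pressure $Q=p+\frac12|u|^2$. It also gives the following information about them.

\begin{Thm}\label{thm:level}
Let $u\not\equiv0$ be as in Theorem \ref{thm:main}. The pressure can be normalized so that $Q\to0$ at infinity. Then $Q<0$ and
\begin{equation}\label{eq:level1}
r|\omega_\theta|\leq C|Q|^{1/3}\log(\ee+|Q|^{-1})\quad\text{in }\R^3 .
\end{equation}
Moreover, for every $s>0$ and every connected component $H$ of $\{|Q|>s\}$,
\begin{equation}\label{eq:level2}
\osc_H\,(ru_\theta)^2\leq Cs^{-2/3}[\log(\ee+s^{-1})]^4 .
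\end{equation}
\end{Thm}

\begin{Rem}
We do not reach the rate $r^{-3/2}$ suggested by the scaling of \eqref{eq:annular}. We also do not improve the known bound for $u$ itself, and the Liouville problem remains open. The exponent $7/5$ has the following heuristic meaning. An axisymmetric viscous shear layer of length $r$ with velocity jump $U$ has thickness $(r/U)^{1/2}$ and Dirichlet integral of order $U^{5/2}r^{3/2}$. Thus \eqref{eq:annular} allows $U\sim r^{-3/5}$, and the vorticity in such a layer is of order $r^{-7/5}$. This is not a proof of optimality.
\end{Rem}

The main difficulty is the swirl term in the equation for $\omega_\theta/r$, which destroys the maximum principle. We start instead from the identity
\[
(\Delta-u\cdot\nabla)(r\omega_\theta)=-2\partial_zQ,
\]
in which the swirl does not appear explicitly. The argument then has three steps.

First, a comparison with $|Q|^{3/4}$ bounds $r\omega_\theta$ in the region where, roughly, $|Q|\lesssim r^{-6/5}$. Second, we prove that $ru_\theta$ is almost constant on the components of $\{|Q|>s\}$. This uses a degree argument for the map $(Q,ru_\theta)$, and it makes the swirl term small in the remaining region. Third, we use a perturbation of $Q$ as a stream function and build a cut-off adapted to its level curves. This produces cylinders on which $\omega_\theta$ is small, and a barrier carries the bound to the region between them.

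Several classical ideas enter. The combination of well-chosen circles with a maximum principle for the vorticity comes from \cite{GW1978}. Level sets of the head pressure were exploited by Amick \cite{A1988}, Korobkov--Pileckas--Russo \cite{KPR2015b} and Chae \cite{C2025}. Estimate \eqref{eq:level2} may be viewed as a quantitative relative of the Prandtl--Batchelor principle \cite{B1956}.

\subsection{Notation and organization}

From now on $u\not\equiv0$ satisfies the assumptions of Theorem \ref{thm:main}. We set
\[
b=u_re_r+u_ze_z,\qquad q=-Q,\qquad \Gamma=ru_\theta,\qquad\Theta=\tfrac12\Gamma^2,\qquad W=r\omega_\theta,\qquad\Omega=\frac{\omega_\theta}{r}.
\]
The functions $\Gamma=x_1u_2-x_2u_1$ and $W=x_1\omega_2-x_2\omega_1$ are smooth on $\R^3$, and
\[
|W|\leq r|\omega|,\qquad|\nabla\Gamma|^2=r^2(\omega_r^2+\omega_z^2).
\]
All scalar functions are axisymmetric unless stated otherwise. We identify axisymmetric sets with their sections in the half-plane $\{(r,z):r\geq0\}$, but unmarked integrals and volumes refer to $dx=2\pi r\,dr\,dz$. We use the operators
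\[
\cL=\Delta-b\cdot\nabla,\qquad \widetilde\cL=\cL+\frac2r\partial_r=\Delta-\widetilde b\cdot\nabla,\qquad\text{where }\widetilde b=b-\frac2re_r,
\]
and we write
\[
\nabla^\perp f=-\partial_zf\,e_r+\partial_rf\,e_z,\qquad [f,g]=\frac{\nabla^\perp f\cdot\nabla g}{r}=\frac{\partial_rf\,\partial_zg-\partial_zf\,\partial_rg}{r}.
\]
The fields $b$, $\widetilde b$ and $r^{-1}\nabla^\perp f$ are divergence free for $r>0$. The positive constants $c$ and $C$ may depend on $u$, but on no other parameter unless this is shown by a subscript.

Section \ref{sec:pre} contains the basic identities and the first step. The second step is carried out in Section \ref{sec:osc}. Section \ref{sec:decay} contains the third step and the proofs of both theorems. Two routine estimates are proved in Appendix \ref{sec:app}.

\section{Preliminaries and key estimates}\label{sec:pre}

\subsection{Known decay estimates}

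By interior regularity for the Stokes system \cite[Chapter IV]{G2011}, all derivatives of $u$ are bounded. Since $u\to0$, interpolation shows that they tend to zero at infinity. The vorticity satisfies
\begin{equation}\label{eq:vort}
\begin{gathered}
\cL\omega_r=\frac{\omega_r}{r^2}-(\omega_r\partial_r+\omega_z\partial_z)u_r,\qquad
\cL\omega_z=-(\omega_r\partial_r+\omega_z\partial_z)u_z,\\
\cL\omega_\theta=\Bigl(\frac1{r^2}-\frac{u_r}r\Bigr)\omega_\theta+\frac{2u_\theta\omega_r}{r}.
\end{gathered}
\end{equation}

\begin{Prop}[{\cite[Theorem 1.1]{CPZ2020}}]\label{prop:CPZ}
For $r\geq\ee$ and $z\in\R$,
\[
|u|\leq C\frac{(\log r)^{1/2}}{r^{1/2}},\qquad|\omega_\theta|\leq C\frac{(\log r)^{3/4}}{r^{5/4}},\qquad|\omega_r|+|\omega_z|\leq C\frac{(\log r)^{11/8}}{r^{9/8}} .
\]
\end{Prop}

Together with interior estimates on unit balls for the last equation in \eqref{eq:vort}, this gives
\begin{equation}\label{eq:rough}
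|\omega_\theta|+|\nabla\omega_\theta|+|u||\omega|\leq Cr^{-6/5},\qquad r\geq1 .
\end{equation}
In particular, $|W|\leq C(1+r)^{-1/5}$.

\subsection{Identities for the head pressure}

We recall the standard equations
\begin{equation}\label{eq:scalar}
\cL q=-|\omega|^2,\qquad\cL\Gamma=\frac2r\partial_r\Gamma,\qquad\cL\Theta=|\nabla\Gamma|^2+\frac2r\partial_r\Theta .
\end{equation}

\begin{Lem}
For $r>0$,
\begin{equation}\label{eq:J}
J:=\nabla W-Wb=-r\nabla^\perp q-r^{-1}\nabla^\perp\Theta .
\end{equation}
Consequently,
\begin{equation}\label{eq:W}
\cL W=2\partial_zq,\qquad\widetilde\cL\Omega=-2r^{-4}\partial_z\Theta .
\end{equation}
\end{Lem}

\begin{proof}
The momentum equation can be written as $\nabla q=\curl\omega-u\times\omega$. Its meridional components are
\begin{equation}\label{eq:gradq}
\partial_rq=\frac{Wu_z-\partial_zW}{r}-\frac{\partial_r\Theta}{r^2},\qquad
\partial_zq=\frac{\partial_rW-Wu_r}{r}-\frac{\partial_z\Theta}{r^2},
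\end{equation}
which is \eqref{eq:J}. To obtain \eqref{eq:W}, take the divergence of $J$ and of $r^{-2}J=\nabla\Omega-\Omega\widetilde b$.
\end{proof}

\subsection{Level-set estimates and a comparison principle}

For $s>0$ put $\ell(s)=\log(\ee+s^{-1})$.

\begin{Lem}\label{lem:q}
After a constant is added to $p$, we have $q\to0$ at infinity and $0<q\leq C(1+r)^{-1/5}$. For $0<s\leq a<a'$,
\begin{equation}\label{eq:slab}
\int_{\{q>s\}}|\omega|^2\leq C\ell(s),\qquad\int_{\{a<q<a'\}}|\nabla q|^2\leq C\ell(s)(a'-a).
\end{equation}
\end{Lem}

\begin{proof}
The field $\nabla q$ tends to zero at infinity, and $|\nabla q|\leq C(1+r)^{-6/5}$ by \eqref{eq:rough} and \eqref{eq:gradq}. Hence $q(r,z)$ has a limit as $r\to\infty$, and this limit does not depend on $z$. We normalize it to be zero. Then
\[
|q(r,z)|\leq\int_r^\infty|\partial_rq(r',z)|\,dr'\leq C(1+r)^{-1/5}.
\]
By dominated convergence, the integral tends to zero as $|z|\to\infty$, uniformly in $r$. Thus $q\to0$ at infinity. Since $\cL q\leq0$, either $q>0$ or $q\equiv0$. The second case would give $\omega\equiv0$ and hence $u\equiv0$.

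The set $\{q>s\}$ is bounded and lies in $\{r\leq Cs^{-5}\}$. The first inequality in \eqref{eq:slab} therefore follows from \eqref{eq:annular} and Lemma \ref{lem:core}. For the second, test $\cL q=-|\omega|^2$ with $\min\{(q-a)_+,a'-a\}$; the drift term vanishes.
\end{proof}

The next lemma controls $W$ wherever $q$ is small.

\begin{Lem}\label{lem:comparison}
For every $R>0$,
\[
|W|\leq\sup_{\{r\geq R\}}|W|+2R^{1/2}q^{3/4}\quad\text{in }\R^3 .
\]
\end{Lem}

\begin{proof}
Let $A=2R^{1/2}$ and $F=\pm W-Aq^{3/4}$. In $\{r\leq R\}$, the function $F$ tends to zero at infinity. If the assertion fails, then for one of the signs $F$ has a positive maximum at a point with $r<R$. At that point $|\omega|\geq Aq^{3/4}/R$. By \eqref{eq:scalar}, \eqref{eq:W} and Young's inequality,
\[
\cL F=\pm2\partial_zq+\frac{3A}{16}q^{-5/4}|\nabla q|^2+\frac{3A}4q^{-1/4}|\omega|^2
\geq\Bigl(\frac{3A^3}{4R^2}-\frac{16}{3A}\Bigr)q^{5/4}>0
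\]
there. This is impossible at an interior maximum.
\end{proof}

\section{Oscillation of the swirl on head-pressure level sets}\label{sec:osc}

Define
\[
\cO(s)=\sup\Bigl\{\osc_H\Theta:\ H\text{ is a component of }\{q>s\}\Bigr\},
\]
with $\cO(s)=0$ if $\{q>s\}$ is empty. This function is nonincreasing. Since $|\Gamma|\leq Cr$, Lemma \ref{lem:q} gives
\begin{equation}\label{eq:Orough}
\cO(s)\leq Cs^{-10}.
\end{equation}

\subsection{A barrier and a degree lemma}

A bound for $\cO(s)$ yields both an energy estimate and a bounded barrier.

\begin{Lem}\label{lem:barrier}
Let $s>0$ and $\sigma\geq\max\{1,\cO(s)\}$. Then
\begin{equation}\label{eq:Theta-energy}
\int_{\{q>2s\}}|\nabla\Theta|^2\leq C\ell(s)^3\frac{\sigma^2}{s}.
\end{equation}
Moreover, there is a smooth function $V$ with $0\leq V\leq C$ such that, for $r>0$,
\begin{equation}\label{eq:barrier}
\cL V-\frac2r|\nabla V|\geq\one_{\{q\geq2s\}}\Bigl(\frac{|\nabla\Theta|^2}{\sigma^2}+\frac{|\nabla\Gamma|^2}{\sigma}\Bigr)+\one_{\{q\leq4s\}}\frac{|\omega|^2}{s}-\frac C{r^2}.
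\end{equation}
\end{Lem}

\begin{proof}
Let $H$ be a component of $\{q>s\}$. Put $\gamma_H=\sup_H|\Gamma|$, and let $c_H$ be the point of least modulus in the interval $\overline{\Gamma(H)}$. Whether or not $\Gamma$ changes sign in $H$, we have $\gamma_H\osc_H\Gamma\leq4\osc_H\Theta\leq4\sigma$. Hence also $(\osc_H\Gamma)^2\leq8\sigma$. Define $v$ on $\{q>s\}$ by
\[
v=\sigma^{-1}\max\{\gamma_H,\sigma^{1/2}\}\,(\Gamma-c_H)\quad\text{on }H .
\]
Take $\rho=C(\ee+s^{-5})$ with $C$ large. Then $\{q>s\}\subset\{r<\rho\}$. Since $|\Gamma-c_H|\leq|\Gamma|\leq Cr$ and $\sigma\geq1$, we have
\begin{equation}\label{eq:v}
|v|\leq\min\{4,\rho r\},\qquad2|\nabla v|^2\geq\frac{|\nabla\Theta|^2}{\sigma^2}+\frac{|\nabla\Gamma|^2}{\sigma},\qquad\cL v=\frac2r\partial_rv .
\end{equation}

Let $\chi=\chi_0(q/s)$, where $\chi_0$ is a smooth cut-off equal to $0$ on $(-\infty,3/2]$ and to $1$ on $[2,\infty)$. Then $\chi^2v^2\in C_c^\infty(\R^3)$, and
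\[
\cL(\chi^2v^2)=2\chi^2|\nabla v|^2+\frac4r\chi^2v\,\partial_rv+8\chi v\nabla\chi\cdot\nabla v+v^2\cL(\chi^2).
\]
Using Young's inequality and $\cL q=-|\omega|^2$, we find
\begin{equation}\label{eq:chiv}
\cL(\chi^2v^2)-\frac2r|\nabla(\chi^2v^2)|\geq\chi^2|\nabla v|^2-C\frac{\chi^2v^2}{r^2}-C\one_{\{s<q<2s\}}\Bigl(\frac{|\nabla q|^2}{s^2}+\frac{|\omega|^2}{s}\Bigr).
\end{equation}
For $r<\rho$ we have $\chi(r,z)^2\leq\log(\rho/r)\int_0^\rho|\partial_r\chi(r',z)|^2r'\,dr'$. Therefore, by \eqref{eq:slab},
\[
\int\frac{\chi^2v^2}{r^2}\leq\Bigl(\int_0^\rho\min\{16,\rho^2r^2\}\log\frac\rho r\,\frac{dr}r\Bigr)\int|\nabla\chi|^2\leq C\frac{\ell(s)^3}{s}.
\]
Now integrate \eqref{eq:chiv} over $\R^3$. Since $\int\cL(\chi^2v^2)=0$, the estimates \eqref{eq:slab} and \eqref{eq:v} give \eqref{eq:Theta-energy}.

Finally,
\[
\cL\ee^{-q/s}-\frac2r|\nabla\ee^{-q/s}|\geq\ee^{-q/s}\Bigl(\frac{|\nabla q|^2}{2s^2}+\frac{|\omega|^2}s-\frac2{r^2}\Bigr).
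\]
Hence $V=2\chi^2v^2+A\ee^{-q/s}$ satisfies \eqref{eq:barrier} if the constant $A$ is large enough.
\end{proof}

By the maximum principle, values of $\Gamma$ taken in a component of $\{q>4s\}$ persist out to infinity, where $q$ is small. This forces the Jacobian of $(q,\Theta)$ to carry a definite mass.

\begin{Lem}\label{lem:degree}
Let $H$ be a component of $\{q>4s\}$ with $m:=\osc_H\Theta>0$. There is a smooth function $\varphi$, compactly supported in $\{3s<q<4s,\ r>0\}$, such that
\[
0\leq\varphi\leq1,\qquad|\nabla\varphi|\leq C\Bigl(\frac{|\nabla q|}s+\frac{|\nabla\Theta|}m\Bigr),\qquad\Bigl|\int\varphi\,[q,\Theta]\Bigr|\geq c\,sm .
\]
\end{Lem}

\begin{proof}
We work in the half-plane. After replacing $\Gamma$ by $-\Gamma$ if necessary, we can choose $x_-,x_+\in H$ and $0<\alpha<\beta$ with
\[
\Gamma(x_-)<\alpha<\beta<\Gamma(x_+),\qquad\beta^2-\alpha^2=m .
\]
Every component of $\{\Gamma<\alpha\}$ or of $\{\Gamma>\beta\}$ is unbounded. Indeed, $\Gamma$ would equal a positive constant on the boundary of a bounded component. Since $\Gamma=0$ on the whole axis, the closure of that component would miss the axis. This contradicts the maximum principle for the second equation in \eqref{eq:scalar}.

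We can therefore form a closed polygonal curve from four arcs. The first joins $x_-$ to $x_+$ in $H$. The second runs in $\{\Gamma>\beta\}$ from $x_+$ to the exterior of a large half-disc, outside which $q<3s$. The third stays outside this half-disc, and the fourth returns to $x_-$ in $\{\Gamma<\alpha\}$. Put $F=(q,\Gamma)$ and $D=(3s,4s)\times(\alpha,\beta)$. The image of the curve under $F$ avoids $D$ and winds once around it.

Choose smooth functions $\varphi_1,\varphi_2$ with values in $[0,1]$, compactly supported in $(3s,4s)$ and $(\alpha^2/2,\beta^2/2)$ respectively. We require that they equal $1$ on the middle halves of these intervals, and that $|\varphi_1'|\leq C/s$ and $|\varphi_2'|\leq C/m$. Define $g(y)=\varphi_1(y_1)\varphi_2(y_2^2/2)\,y_2$ on $D$, and $g=0$ elsewhere. Then $\int_Dg\,dy\geq c\,sm$.

Let $\nu(r,z)$ be the winding number of our curve about $(r,z)$. Apply Green's formula to a primitive of $g\,dy_1\wedge dy_2$ and to its pull-back by $F$. This gives
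\[
\iint\nu\,g(F)\det\nabla F\,dr\,dz=\pm\int_Dg\,dy .
\]
Each component $U$ of $F^{-1}(D)$ is bounded and stays away from the axis, and $\nu$ is constant on it. The map $F:U\to D$ is proper, so
\[
\iint_Ug(F)\det\nabla F\,dr\,dz=d_U\int_Dg\,dy,
\]
where $d_U\in\mathbb Z$ is its degree. Hence $d_U\neq0$ for some $U$. On this component $g(F)\det\nabla F=r\varphi_1(q)\varphi_2(\Theta)[q,\Theta]$, so $\varphi=\one_U\varphi_1(q)\varphi_2(\Theta)$ has the required properties.
\end{proof}

\subsection{The oscillation estimate}

Estimate \eqref{eq:main1} will be proved by a bootstrap. For parameters $K\geq1$ and $0\leq\varepsilon\leq1$, and for $R\geq1$, set
\[
N(R)=(10+\log R)^3,\qquad k(R)=K\bigl(R^{-2/5}N(R)^{3/5}+\varepsilon R^{-1/5}\bigr),\qquad t(R)=\frac{\sqrt{N(R)k(R)}}{R}.
\]
The bootstrap hypothesis is
\begin{equation}\label{eq:H}
|W(r,z)|\leq k(r)\qquad\text{for all }r\geq1,\ z\in\R. \tag{H}
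\end{equation}
For $\varepsilon>0$ it holds with some $K$, by \eqref{eq:rough}. We stress that the constants $c,C$ are independent of $K$ and $\varepsilon$.

Differentiation shows that
\begin{equation}\label{eq:slopes}
-\frac25\leq\frac{Rk'}{k}\leq-\frac15,\qquad-\frac65\leq\frac{Rt'}{t}\leq-\frac{19}{20}.
\end{equation}
Since $Rk^{5/2}\geq K^{5/2}N^{3/2}$, we also have
\begin{equation}\label{eq:algebra}
t^2R^2=Nk,\qquad Rt^{3/2}\leq K^{-5/4}k^2,\qquad Nt\leq K^{-5/2}k^3,\qquad K^{1/2}R^{-6/5}\leq t\leq k^2 .
\end{equation}
In particular, $tR^2\geq1$ and $\ell(t)^3\leq CN$.

\begin{Prop}\label{prop:osc}
If \eqref{eq:H} holds, then $\cO(t(R))\leq Ct(R)R^2$ for all $R\geq1$.
\end{Prop}

\begin{proof}
Fix $R\geq1$ and write $s=t(R)$, $k=k(R)$, $N=N(R)$. Define
\[
\sigma=\max\{\cO(s),sR^2\},\qquad X=X(R)=\frac{\sigma}{sR^2},\qquad\varrho^2=\frac\sigma s,\qquad\lambda(r)=\frac{\varrho^2}{\varrho^2+r^2}.
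\]
Let $E=\{2s<q<5s\}$, and let $\|\cdot\|$ denote the norm of $L^2(E)$. By Lemmas \ref{lem:q}, \ref{lem:comparison} and \ref{lem:barrier}, and by \eqref{eq:algebra},
\begin{equation}\label{eq:E}
\sup_E|W|\leq Ck,\qquad\|\omega\|\leq CN^{1/2},\qquad\|\nabla q\|+\varrho^{-2}\|\nabla\Theta\|\leq C(Ns)^{1/2}.
\end{equation}
Put $P=k(N/s)^{1/2}$, so that $P\geq N^{1/2}$. We will also use the inequalities
\begin{equation}\label{eq:lambda}
|W\lambda'|\leq\frac{2r^2}{\varrho^2+r^2}|\omega|,\qquad r\lambda\leq\varrho,\qquad\frac r{\varrho^2+r^2}\leq\frac1\varrho .
\end{equation}

\smallskip\noindent\underline{\textbf{Weighted estimate of $\nabla W$.}}
Let $\chi=\chi_1(q/s)$, where $\chi_1\in C_c^\infty(2,5)$ is a cut-off equal to $1$ on $[3,4]$. Set $Y=\|\chi\lambda\nabla W\|$. Testing $\cL W=2\partial_zq$ with $\chi^2\lambda^2W$ gives $Y^2=I_1+I_2+I_3$, where
\begin{gather*}
I_1=-2\int\chi\lambda W\,\nabla W\cdot\nabla(\chi\lambda),\qquad I_2=\int\lambda^2W^2\chi\,b\cdot\nabla\chi,\\
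I_3=\int\chi^2\bigl(\lambda\lambda'W^2u_r-2\lambda^2W\partial_zq\bigr).
\end{gather*}
By \eqref{eq:E} and \eqref{eq:lambda}, $\|W\nabla(\chi\lambda)\|\leq CP$. Hence $|I_1|\leq CPY$.

In $I_2$ we substitute $b\cdot\nabla\chi=s^{-1}\chi_1'(q/s)(\Delta q+|\omega|^2)$ and integrate the Laplacian by parts. This yields
\[
|I_2|\leq\frac{Ck}{s}\Bigl(Y+\|\omega\|+\frac ks\|\nabla q\|\Bigr)\|\nabla q\|+\frac{Ck^2}s\|\omega\|^2\leq C(PY+P^2).
\]
In $I_3$ we use $Wu_r=\partial_rW-r\partial_zq-r^{-1}\partial_z\Theta$, which is \eqref{eq:gradq}. With \eqref{eq:lambda} we obtain
\[
|I_3|\leq C\int_E|\omega|\bigl(\chi\lambda|\nabla W|+\varrho|\nabla q|+\varrho^{-1}|\nabla\Theta|\bigr)\leq C\bigl(PY+N\varrho s^{1/2}\bigr).
\]
Since $\varrho=X^{1/2}R$ and $Rs^{3/2}\leq k^2$, we have $N\varrho s^{1/2}\leq X^{1/2}P^2$. Thus
\begin{equation}\label{eq:Y}
Y\leq CX^{1/4}P .
\end{equation}

\smallskip\noindent\underline{\textbf{Estimate of the Jacobian.}}
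By \eqref{eq:J}, $J\cdot\nabla q=[q,\Theta]$ and $J\cdot\nabla\Theta=-r^2[q,\Theta]$. Hence, with $Z=q-\varrho^{-2}\Theta$,
\begin{equation}\label{eq:jacobian}
[q,\Theta]=\lambda\,J\cdot\nabla Z=\lambda\bigl(\nabla W\cdot\nabla Z-W\Delta Z+W\cL Z\bigr).
\end{equation}
We have $\|\nabla Z\|\leq C(Ns)^{1/2}$ by \eqref{eq:E}. Moreover, \eqref{eq:scalar} and $|\nabla\Gamma|\leq r|\omega|$ give
\[
\int_E\lambda|W||\cL Z|\leq\int_E\bigl(|W||\omega|^2+2\varrho^{-2}|\omega||\nabla\Theta|\bigr)\leq CN(k+s^{1/2})\leq CNk .
\]

Let $H$, $m$ and $\varphi$ be as in Lemma \ref{lem:degree}. Since $m\leq\cO(4s)\leq\sigma$, we have $k\|\nabla\varphi\|\leq CP\sigma/m$. Multiply \eqref{eq:jacobian} by $\varphi$ and integrate the term containing $\Delta Z$ by parts. Using \eqref{eq:Y} and $(Ns)^{1/2}P=Nk$, we get
\[
sm\leq C\|\nabla Z\|\bigl(Y+\|\omega\|+k\|\nabla\varphi\|\bigr)+CNk\leq CNk\Bigl(X^{1/4}+\frac\sigma m\Bigr).
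\]
As $Nk=s^2R^2$, the number $m'=m/(sR^2)$ satisfies $m'\leq C(X^{1/4}+X/m')$. Hence $m'\leq CX^{1/2}$. Taking the supremum over $H$, we conclude that
\begin{equation}\label{eq:step}
\cO(4t(R))\leq Ct(R)R^2X(R)^{1/2}.
\end{equation}

\smallskip\noindent\underline{\textbf{Iteration.}}
By \eqref{eq:slopes}, $4t(8R)\leq t(R)$. Applying \eqref{eq:step} at the radius $8R$, we find $X(R)\leq CX(8R)^{1/2}$. Therefore $X(R)\leq C^2X(8^jR)^{2^{-j}}$ for every $j$. On the other hand, $X(R)\leq CR^{12}$ by \eqref{eq:Orough} and \eqref{eq:algebra}. Letting $j\to\infty$ gives $X(R)\leq C^2$.
\end{proof}

\section{Improved decay estimates}\label{sec:decay}

In the next two subsections we assume \eqref{eq:H} and fix $\delta\in(0,1)$. The phrase ``for large $K$'' means that $K$ exceeds a number depending only on $u$ and $\delta$. We consider a radius $R\geq1$ with
\begin{equation}\label{eq:relevant}
k(R)\leq2\|W\|_{L^\infty}.
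\end{equation}
For large $K$ this forces $R\geq2$. We write $k,t,N$ for the values at $R$, and we put
\[
\mu=\delta k,\qquad y=\frac{R^2\Omega}{\mu},\qquad S=\{R/2<r<2R,\ y>1\}.
\]

Apply Lemma \ref{lem:comparison} at the radius $AR$, where $A\geq1$. By \eqref{eq:slopes} and \eqref{eq:algebra},
\[
|W|\leq\bigl(A^{-1/5}+4A^{1/2}K^{-5/8}\bigr)k\quad\text{on }\{q\leq2t\}.
\]
With $A=(16/\delta)^5$, the right-hand side is at most $\mu/8$ for large $K$. On $\overline S$ we have $W\geq\mu/4$ and $|\omega|\geq\mu/(2R)$. Together with \eqref{eq:slab} and \eqref{eq:H}, this shows that
\begin{equation}\label{eq:S}
\overline S\subset\{q>2t\},\qquad|S|\leq C_\delta\frac{NR^2}{k^2}\leq R^3,\qquad y\leq\frac8\delta\ \text{ on }S
\end{equation}
for large $K$. In particular, $S$ is bounded.

\subsection{Cylinders with small azimuthal vorticity}

\begin{Lem}\label{lem:cylinder}
Let $I$ be one of the intervals $(R/2,R)$ and $(R,2R)$. For large $K$, there is $r_*\in I$ such that $y(r_*,z)\leq\ee$ for all $z\in\R$.
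\end{Lem}

\begin{proof}
We first rewrite the equation for $\Omega$, then construct a cut-off, and finally derive an energy estimate.

\smallskip\noindent\underline{\textbf{A new stream function.}}
On each component $H$ of $\{q>t\}$, put $\vartheta=\Theta-\inf_H\Theta$ and, for $r>0$,
\[
h=q+r^{-2}\vartheta .
\]
These functions are smooth near $\overline S$, and $0\leq\vartheta\leq CtR^2$ by Proposition \ref{prop:osc}. Dividing \eqref{eq:J} by $r^2$ gives $\nabla\Omega-\Omega\widetilde b=-r^{-1}\nabla^\perp h-2r^{-4}\vartheta e_z$. Hence $w=\log y$ satisfies
\begin{equation}\label{eq:w}
\nabla w-\widetilde b=-\frac{R^2}{\mu}\ee^{-w}\Bigl(\frac{\nabla^\perp h}{r}+\frac{2\vartheta}{r^4}e_z\Bigr)\quad\text{in }S .
\end{equation}
On $S$ we have $|h-q|\leq Ct$ and $|\nabla h|\leq|\nabla q|+CR^{-2}|\nabla\Theta|+Ct/R$. We estimate these three terms by \eqref{eq:slab}, by \eqref{eq:Theta-energy} with $\sigma=CtR^2$, and by \eqref{eq:S} together with $t\leq k^2$. The result is
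\begin{equation}\label{eq:hslab}
\int_{S\cap\{|h-\tau|\leq t\}}|\nabla h|^2\leq C_\delta Nt\qquad\text{for every }\tau\in\R .
\end{equation}

\smallskip\noindent\underline{\textbf{An adapted radial coordinate.}}
Consider the Borel set
\[
\mathcal I=\{(r,h(r,z)):(r,z)\in S\}.
\]
Let $\phi_t$ be a standard mollifier on $\R$, supported in $(-t,t)$. Define
\[
n(r,\tau)=\int_\R\phi_t(\tau-\tau')\one_{\mathcal I}(r,\tau')\,d\tau',\qquad\xi(r,\tau)=r-\int_{R/2}^rn(r',\tau)\,dr',\qquad\Xi=\xi(r,h).
\]
Then $0\leq n\leq1$, and $n(r,\cdot)$ is smooth, uniformly in $r$. Thus $\xi$ is Lipschitz and $\partial_\tau\xi$ is continuous. For almost every $r$, the equality $\partial_r\xi=1-n$ holds for all $\tau$. Consequently $\Xi$ is locally Lipschitz near $\overline S$, and
\begin{equation}\label{eq:chain}
\nabla\Xi=(1-n(r,h))e_r+\partial_\tau\xi(r,h)\nabla h\quad\text{a.e.}
\end{equation}

Let $a(\tau)=|S\cap\{|h-\tau|<t\}|$. The area formula on vertical lines and \eqref{eq:hslab} give
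\begin{equation}\label{eq:xi}
|\xi(r,\tau)-r|+t|\partial_\tau\xi(r,\tau)|\leq\frac Ct\iint_{S\cap\{|h-\tau|<t\}}|\partial_zh|\,dr'\,dz\leq C_\delta\Bigl(\frac{Na(\tau)}{tR^2}\Bigr)^{1/2}.
\end{equation}
By \eqref{eq:S} and \eqref{eq:algebra}, it follows that
\begin{equation}\label{eq:close}
|\Xi-r|^2\leq C_\delta\frac{N^2}{tk^2}=C_\delta\frac{Nt}{k^3}R^2\leq C_\delta K^{-5/2}R^2 .
\end{equation}
Another application of \eqref{eq:hslab} gives
\[
\int_Sa(h)|\nabla h|^2\leq\sum_{j\in\mathbb Z}\bigl|S\cap\{|h-jt|<2t\}\bigr|\int_{S\cap\{|h-jt|\leq t\}}|\nabla h|^2\leq C_\delta Nt|S| .
\]
Put $\kappa=t/k$. Then $N^2/(tR)^2=N/k=\kappa^2R^2$, and this number is at least $c$ by \eqref{eq:relevant}. Hence \eqref{eq:chain} and \eqref{eq:xi} yield
\begin{equation}\label{eq:gradXi}
\int_S|\nabla\Xi|^2\leq2|S|+C_\delta\frac{N^2}{t^2R^2}|S|\leq C_\delta\kappa^2R^2|S| .
\end{equation}

\smallskip\noindent\underline{\textbf{The energy estimate.}}
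Choose a cut-off $\zeta$ supported in the middle half of $I$ and equal to $1$ on its middle third, with $R|\zeta'|+R^2|\zeta''|\leq C$. Let $\eta=\zeta(\Xi)$. By \eqref{eq:close}, for large $K$ the function $\eta$ vanishes unless $r$ lies in a compact subinterval of $I$. It equals $1$ when $r$ lies in the middle quarter $I'$ of $I$. Thus $w\eta^2$, extended by zero outside $S$, is Lipschitz and compactly supported.

Multiply \eqref{eq:w} by $\nabla(w\eta^2)$ and integrate. The term with $\widetilde b$ vanishes, so
\begin{equation}\label{eq:test}
\int_S\nabla w\cdot\nabla(w\eta^2)=-\frac{R^2}\mu\int_S\ee^{-w}[h,w\eta^2]-\frac{2R^2}{\mu}\int_S\ee^{-w}\frac{\vartheta}{r^4}\partial_z(w\eta^2).
\end{equation}
Let $G(w)=1-(1+w)\ee^{-w}$. Then $G(0)=0$, and $0\leq G,G'\leq1$ for $w\geq0$. We have
\[
\ee^{-w}[h,w\eta^2]=[h,(1-\ee^{-w})\eta^2]-G(w)[h,\eta^2],
\]
and the first term on the right has integral zero. By \eqref{eq:chain},
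\begin{equation}\label{eq:flux}
\int_S\ee^{-w}[h,w\eta^2]=2\pi\iint_SG(w)\,(\zeta^2)'(\Xi)\,(1-n(r,h))\,\partial_zh\,dz\,dr .
\end{equation}

Fix $r$, and let $(z_1,z_2)$ be a component of $\{z:(r,z)\in S\}$. Its image under $h(r,\cdot)$ is an interval $T$ with $\{r\}\times T\subset\mathcal I$. Therefore $n(r,\tau)=1$ for every $\tau\in T$ at distance more than $t$ from the endpoints of $T$. It follows that
\[
\Psi(z)=\int_{h(r,z_1)}^{h(r,z)}(1-n(r,\tau))\,d\tau\qquad\text{satisfies}\qquad|\Psi|\leq2t\ \text{ on }(z_1,z_2).
\]
Now $\Psi'=(1-n(r,h))\partial_zh$, and $G(w)$ vanishes at $z_1$ and $z_2$. Integrating by parts on each such component in \eqref{eq:flux}, we find
\[
\frac{R^2}{\mu}\Bigl|\int_S\ee^{-w}[h,w\eta^2]\Bigr|\leq C_\delta\kappa\int_S\bigl(\eta|\nabla w|+R^{-1}|\nabla\Xi|\bigr).
\]
The last term in \eqref{eq:test} obeys the same bound, because $\vartheta\leq CtR^2$ and $0\leq w\leq C_\delta$. Young's inequality and \eqref{eq:gradXi} then give
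\[
\int_S\eta^2|\nabla w|^2\leq C_\delta\int_S\bigl(\kappa^2+R^{-2}|\nabla\Xi|^2\bigr)\leq C_\delta\kappa^2|S| .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:S} and \eqref{eq:algebra},
\[
\int_{S\cap\{r\in I'\}}|\partial_zw|\leq C_\delta\kappa|S|\leq C_\delta\frac{Nt}{k^3}R^2\leq C_\delta K^{-5/2}R^2 .
\]
If $\sup_zy(r,z)>\ee$ for every $r\in I'$, then $w$ rises from $0$ to $1$ on each of these vertical lines. The left-hand side is then at least $cR^2$, which is impossible for large $K$.
\end{proof}

\subsection{Closing the bootstrap}

\begin{Prop}\label{prop:boot}
There is $K_0=K_0(u)\geq1$ such that, if \eqref{eq:H} holds with $K\geq K_0$ and some $\varepsilon\in[0,1]$, then $|W(r,z)|\leq\frac12k(r)$ for all $r\geq1$ and $z\in\R$.
\end{Prop}

\begin{proof}
Reflecting the flow in the plane $z=0$ reverses the sign of $W$. It therefore suffices to bound $W(R,z)$ from above, and only radii satisfying \eqref{eq:relevant} need attention. We may assume that $S$ is nonempty, since otherwise $y(R,\cdot)\leq1$.

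For large $K$ we have $t(1)>\sup q$. For each $j\geq0$ with $s_j:=2^jt\leq\sup q$, there is then $R_j\in[1,R]$ such that $s_j=t(R_j)$. By Proposition \ref{prop:osc}, Lemma \ref{lem:barrier} applies with $s=s_j$ and $\sigma=\sigma_j:=Cs_jR_j^2$. Let $V_j$ be the resulting barrier. From \eqref{eq:slopes} we get $2^j\leq(R/R_j)^{6/5}$, and hence
\[
a_j:=\frac{s_j^{1/2}\sigma_j}{s_0^{1/2}\sigma_0}=2^{3j/2}\Bigl(\frac{R_j}R\Bigr)^2\leq2^{-j/6}.
\]
Thus $V=\sum_ja_jV_j$ satisfies $0\leq V\leq C_1$, with $C_1$ depending only on $u$.

At any point of $S$ there is $j$ with $2s_j\leq q\leq4s_j$. Since $|\omega|\geq\mu/(2R)$ there, \eqref{eq:barrier} gives
\[
\widetilde\cL V+\frac C{R^2}\geq a_j\Bigl(\frac{|\nabla\Theta|^2}{\sigma_j^2}+\frac{|\omega|^2}{s_j}\Bigr)\geq\frac{2|\nabla\Theta||\omega|}{s_0^{1/2}\sigma_0}\geq\frac{c\mu^2}{Rt^{3/2}}\cdot\frac{|\nabla\Theta|}{\mu R^2}.
\]
By \eqref{eq:W}, $\widetilde\cL y\geq-32|\nabla\Theta|/(\mu R^2)$ on $S$. By \eqref{eq:algebra}, $\mu^2\geq\delta^2K^{5/4}Rt^{3/2}$. Therefore, for large $K$,
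\begin{equation}\label{eq:sub}
\widetilde\cL(y+V)\geq-CR^{-2}\quad\text{in }S .
\end{equation}

Let $r_1\in(R/2,R)$ and $r_2\in(R,2R)$ be given by Lemma \ref{lem:cylinder}. Put $g=(y+V-\ee-C_1)_+$ for $r_1<r<r_2$, and $g=0$ elsewhere. Then $g$ is Lipschitz and $\{g>0\}\subset S$. Test \eqref{eq:sub} with $(g-\alpha)_+$, where $\alpha\geq0$. The drift term vanishes, and we obtain
\[
\int|\nabla(g-\alpha)_+|^2\leq CR^{-2}\int(g-\alpha)_+ .
\]
The Sobolev and H\"older inequalities give
\[
(\beta-\alpha)\,|\{g>\beta\}|^{1/6}\leq CR^{-2}|\{g>\alpha\}|^{5/6},\qquad\beta>\alpha .
\]
Stampacchia's iteration \cite{S1965} now yields $\sup g\leq CR^{-2}|S|^{2/3}$, which is at most $C$ by \eqref{eq:S}.

Hence $y(R,z)\leq C_2$ for all $z$, where $C_2\geq1$ does not depend on $\delta$. In other words, $W(R,z)\leq C_2\delta k(R)$. We choose $\delta=1/(2C_2)$, and then $K_0$ large.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:level}}

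\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the four estimates in turn.

\smallskip\noindent\underline{\textbf{The azimuthal vorticity.}}
For $0<\varepsilon\leq1$, the number
\[
K_\varepsilon=\sup_{r\geq1,\ z\in\R}\frac{|W(r,z)|}{r^{-2/5}N(r)^{3/5}+\varepsilon r^{-1/5}}
\]
is finite by \eqref{eq:rough}. If $K_\varepsilon\geq K_0$, Proposition \ref{prop:boot} gives the contradiction $K_\varepsilon\leq K_\varepsilon/2$. Thus $K_\varepsilon<K_0$. Letting $\varepsilon\to0$ proves \eqref{eq:main1}.

From now on we take $\varepsilon=0$ and $K=K_0$. Then \eqref{eq:H} holds, and
\begin{equation}\label{eq:tfinal}
t(R)=K_0^{1/2}R^{-6/5}N(R)^{4/5}.
\end{equation}
Since the derivatives of $u$ are bounded, it suffices to prove the other estimates on $\{r=R\}$ for large $R$. Put
\[
\Sigma=\{R/2<r<2R\},\qquad\Lambda=R^{-7/5}(\log R)^{14/5}.
\]

\smallskip\noindent\underline{\textbf{The meridional velocity gradient.}}
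Lemma \ref{lem:divcurl}, Proposition \ref{prop:CPZ} and \eqref{eq:main1} show that $|\nabla b|\leq C\Lambda$ in $\Sigma$. This proves \eqref{eq:main2}.

\smallskip\noindent\underline{\textbf{The meridional vorticity.}}
We use a Bernstein-type argument. Let $f=\omega_r^2+\omega_z^2$. Let $\eta=\eta(r)$ be a standard cut-off supported in $(R/2,2R)$, with $\eta(R)=1$. By \eqref{eq:vort},
\[
\cL f\geq2|\nabla\omega_r|^2+2|\nabla\omega_z|^2-C\Lambda f\quad\text{in }\Sigma .
\]
Since $R^{-2}+R^{-1}|u|\leq C\Lambda$ in $\Sigma$, it follows that $\cL(\eta^2f)\geq-C\Lambda f$.

Let $V$ be the barrier of Lemma \ref{lem:barrier} with $s=t=t(R)$ and $\sigma=CtR^2$. This choice is allowed by Proposition \ref{prop:osc}. As $|\nabla\Gamma|^2=r^2f$, we have $\cL V\geq cf/t-CR^{-2}$ throughout $\Sigma$. For a sufficiently large constant $A$, the function $F=\eta^2f+A\Lambda tV$ therefore satisfies
\[
\cL F\geq\Lambda\bigl(f-CtR^{-2}\bigr)\quad\text{in }\Sigma .
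\]
Suppose that $\sup_\Sigma F>A\Lambda t\sup V$. Since $\eta^2f$ vanishes on $\partial\Sigma$ and at infinity, the supremum is attained at an interior point. At that point $f\leq CtR^{-2}\leq C\Lambda t$. So in either case $\sup_\Sigma F\leq C\Lambda t$. By \eqref{eq:tfinal},
\[
f(R,z)\leq CR^{-13/5}(\log R)^{26/5}.
\]
This proves \eqref{eq:main3}, because $|\nabla u|\leq|\nabla b|+C(f^{1/2}+|u_\theta|/r)$.

\smallskip\noindent\underline{\textbf{The gradient of the azimuthal vorticity.}}
By \eqref{eq:vort} and the estimates above, $|\cL\omega_\theta|\leq CR^{-14/5}(\log R)^{31/10}$ in $\Sigma$. Let $|x_0'|=R$, and let $\gamma$ solve $\dot\gamma=b(\gamma)$ with $\gamma(0)=x_0$. For $-\Lambda^{-1}\leq\tau\leq0$ and $|x|\leq\Lambda^{-1/2}$, the point $\gamma(\tau)+x$ is within $CR^{9/10}$ of $x_0$, and so it lies in $\Sigma$. On this parabolic cylinder, the (non-axisymmetric) function $v(x,\tau)=\omega_\theta(\gamma(\tau)+x)$ satisfies
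\[
\partial_\tau v-\Delta v+\bigl(b(\gamma+x)-b(\gamma)\bigr)\cdot\nabla v=-(\cL\omega_\theta)(\gamma+x).
\]
The drift is bounded by $C\Lambda^{1/2}$. After rescaling to the unit cylinder, the interior $W^{2,1}_p$ estimate with $p>5$ \cite[Chapter VII]{L1996} gives
\[
|\nabla\omega_\theta(x_0)|\leq C\Lambda^{1/2}\sup_\Sigma|\omega_\theta|+C\Lambda^{-1/2}\sup_\Sigma|\cL\omega_\theta|\leq CR^{-21/10}(\log R)^{16/5}.
\]
This is \eqref{eq:main4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
The normalization and the sign of $Q$ were obtained in Lemma \ref{lem:q}. We keep $\varepsilon=0$ and $K=K_0$, so that $t(1)>\sup q$. Every $s\in(0,\sup q]$ then equals $t(R)$ for some $R\geq1$. By \eqref{eq:tfinal},
\[
N(R)\leq C\ell(s)^3,\qquad k(R)^3=K_0^{5/2}N(R)s .
\]
On $\{q=s\}$, Lemma \ref{lem:comparison} and \eqref{eq:algebra} give $|W|\leq3k(R)\leq Cs^{1/3}\ell(s)$. This is \eqref{eq:level1}. Proposition \ref{prop:osc} gives
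\[
\cO(s)\leq CsR^2=C\frac{N(R)k(R)}{s}\leq Cs^{-2/3}\ell(s)^4,
\]
which is \eqref{eq:level2}.
\end{proof}

\appendix

\section{Auxiliary estimates}\label{sec:app}

Assumption \eqref{eq:annular} does not cover the region $r<1$. The next lemma supplies the missing bound.

\begin{Lem}\label{lem:core}
We have $\int_{\{r<1\}}|\omega|^2<\infty$.
\end{Lem}

\begin{proof}
Let $\eta$ be a cut-off supported in $\{r<2,\ Z<|z|<Z'+1\}$, with $|\nabla\eta|\leq C$ and $\eta=1$ on $\{r\leq1,\ Z+1\leq|z|\leq Z'\}$. Testing $-\Delta\omega=\curl(u\times\omega)$ with $\eta^2\omega$ gives
\[
\|\nabla(\eta\omega)\|_2^2\leq\bigl\||\nabla\eta|\,\omega\bigr\|_2^2+C\Bigl(\sup_{|z|>Z}|u|\Bigr)\|\eta\omega\|_2\Bigl(\|\nabla(\eta\omega)\|_2+\bigl\||\nabla\eta|\,\omega\bigr\|_2\Bigr).
\]
The Poincar\'e inequality on horizontal discs gives $\|\eta\omega\|_2\leq C\|\nabla(\eta\omega)\|_2$. Since $u\to0$, we can fix $Z$ so large that
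\[
\|\eta\omega\|_2^2\leq C\int|\nabla\eta|^2|\omega|^2\leq C\bigl(M+\|\omega\|_{L^\infty}^2\bigr).
\]
Now let $Z'\to\infty$.
\end{proof}

\begin{Lem}\label{lem:divcurl}
Let $|x_0'|=R\geq4$, and let $B$ be the ball with center $x_0$ and radius $R/2$. Then
\[
|\nabla b(x_0)|\leq C\Bigl(R^{-1}\sup_B|b|+(\log R)\sup_B|\omega_\theta|+R^{-2}\Bigr).
\]
\end{Lem}

\begin{proof}
Put $F=\omega_\theta e_\theta=\curl b$, so that $-\Delta b=\curl F$. Let $\psi\in C_c^\infty(B)$ be a standard cut-off, equal to $1$ on the concentric ball $B'$ of radius $R/4$. Set $b_1=\curl(-\Delta)^{-1}(\psi F)$. Then $|b_1|\leq CR\sup_B|F|$, and $b-b_1$ is harmonic in $B'$. Hence
\[
|\nabla(b-b_1)(x_0)|\leq C\bigl(R^{-1}\sup_B|b|+\sup_B|F|\bigr).
\]
Up to a term bounded by $C|F(x_0)|$, the matrix $\nabla b_1(x_0)$ is a Calder\'on--Zygmund integral of $\psi F$. The region $|x-x_0|\leq R^{-2}$ contributes at most $CR^{-2}$, by the cancellation of the kernel and the boundedness of $\nabla F$. The rest contributes at most $C(\log R)\sup_B|F|$.
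\end{proof}

\begin{thebibliography}{KNSS09}

\bibitem[Ami88]{A1988} C.~J. Amick, \emph{On Leray's problem of steady Navier--Stokes flow past a body in the plane}, Acta Math. \textbf{161} (1988), 71--130.

\bibitem[Bat56]{B1956} G.~K. Batchelor, \emph{On steady laminar flow with closed streamlines at large Reynolds number}, J. Fluid Mech. \textbf{1} (1956), 177--190.

\bibitem[CPZ20]{CPZ2020} B. Carrillo, X. Pan, and Q.~S. Zhang, \emph{Decay and vanishing of some axially symmetric D-solutions of the Navier--Stokes equations}, J. Funct. Anal. \textbf{279} (2020), 108504.

\bibitem[Cha25]{C2025} D. Chae, \emph{On the Liouville type theorems for the stationary Navier--Stokes equations in $\R^3$}, J. Differential Equations \textbf{445} (2025), 113597.

\bibitem[CW16]{CW2016} D. Chae and J. Wolf, \emph{On Liouville type theorems for the steady Navier--Stokes equations in $\R^3$}, J. Differential Equations \textbf{261} (2016), 5541--5560.

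\bibitem[CJ09]{CJ2009} H.~J. Choe and B.~J. Jin, \emph{Asymptotic properties of axis-symmetric D-solutions of the Navier--Stokes equations}, J. Math. Fluid Mech. \textbf{11} (2009), 208--232.

\bibitem[Gal11]{G2011} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem[GW78]{GW1978} D. Gilbarg and H.~F. Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 381--404.

\bibitem[KNSS09]{KNSS2009} G. Koch, N. Nadirashvili, G. Seregin, and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem[KPR15a]{KPR2015a} M. Korobkov, K. Pileckas, and R. Russo, \emph{The Liouville theorem for the steady-state Navier--Stokes problem for axially symmetric 3D solutions in absence of swirl}, J. Math. Fluid Mech. \textbf{17} (2015), 287--293.

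\bibitem[KPR15b]{KPR2015b} M. Korobkov, K. Pileckas, and R. Russo, \emph{Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains}, Ann. of Math. (2) \textbf{181} (2015), 769--807.

\bibitem[KTW17]{KTW2017} H. Kozono, Y. Terasawa, and Y. Wakasugi, \emph{A remark on Liouville-type theorems for the stationary Navier--Stokes equations in three space dimensions}, J. Funct. Anal. \textbf{272} (2017), 804--818.

\bibitem[Lee26]{L2026} J. Lee, \emph{Pointwise decay and Liouville-type theorems for the stationary Navier--Stokes equations in $\R^3$}, arXiv:2612.40450.

\bibitem[Lie96]{L1996} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem[Sta65]{S1965} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

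\bibitem[Wan19]{W2019} W. Wang, \emph{Remarks on Liouville type theorems for the 3D steady axially symmetric Navier--Stokes equations}, J. Differential Equations \textbf{266} (2019), 6507--6524.

\bibitem[WY26]{WY2026} W. Wang and G. Yang, \emph{New decay estimates and Liouville type theorems for the 3D axisymmetric stationary Navier--Stokes equations}, arXiv:2608.06040.

\bibitem[Wen18]{W2018} S. Weng, \emph{Decay properties of axially symmetric D-solutions to the steady Navier--Stokes equations}, J. Math. Fluid Mech. \textbf{20} (2018), 7--25.

\bibitem[Zha19]{Z2019} N. Zhao, \emph{A Liouville type theorem for axially symmetric D-solutions to steady Navier--Stokes equations}, Nonlinear Anal. \textbf{187} (2019), 247--258.

\end{thebibliography}

\end{document}
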